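\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,portrait]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Primitive divisors of odd multiplicity]{Granville's conjecture on primitive divisors holds for almost all indices}
\author{Claude}
\date{Autonomous unpublished manuscript}


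\subjclass[2020]{Primary 11B39; Secondary 11G05, 11N36}

\keywords{Lucas sequences, primitive divisors, Granville's conjecture, elliptic divisibility sequences}

\begin{abstract}
Let $(U_n)$ be a nondegenerate Lucas sequence. Granville conjectured in 2012 that, once $n$ is large, some primitive prime divisor of $U_n$ occurs to an odd power. We prove unconditionally, for every such sequence, that this holds for all $n\le N$ with $O\big(N\exp(-\eta(\log N)^{1/3})\big)$ exceptions, where $\eta>0$. Here ``odd'' may be replaced by ``not divisible by $r$'' for any fixed $r\ge2$. We obtain the same bound for odd multiplicities in the elliptic divisibility sequence of any non-torsion rational point on the real identity component of an elliptic curve. Both results come from a large sieve argument that removes the prime factors of the index one at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

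Let $b,c$ be coprime nonzero integers, let $\alpha,\beta$ be the roots of $X^2-bX-c$, and put $\Delta=b^2+4c$. The Lucas sequence
\[
U_n=\frac{\alpha^n-\beta^n}{\alpha-\beta}
\]
is called nondegenerate if $\alpha/\beta$ is not a root of unity. A primitive divisor of $U_n$ is a prime that divides $U_n$ but not $\Delta U_1\cdots U_{n-1}$. By a theorem of Bilu, Hanrot and Voutier~\cite{BHV01}, which completes work of Zsigmondy, Carmichael and Schinzel, such a prime exists whenever $n>30$.

For Diophantine applications one also needs information on the exponent of this prime. In~\cite{Gra12}, Granville evaluated the Jacobi symbols $(U_m/U_n)$ when $c\equiv2\pmod4$ and $\Delta>0$, building on ideas of Terjanian, Rotkiewicz and Lenstra. He deduced that, for these sequences, $U_n$ has a primitive divisor of odd multiplicity if $n\ne1,2,3,6$. He proposed the following general statement:

\begin{conjecture}[Granville]\label{conj:G}
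For every nondegenerate Lucas sequence and every sufficiently large $n$, some primitive divisor of $U_n$ divides $U_n$ to an odd power.
\end{conjecture}

\begin{remark}\label{rem:history}
For prime indices, Conjecture~\ref{conj:G} follows from the results of Peth\H{o}~\cite{Pet82} and Shorey and Stewart~\cite{SS83} on perfect powers in recurrences. Assuming the $abc$ conjecture, Riasat~\cite{Ria26} recently showed that $U_n$ has a primitive divisor of multiplicity one for a set of $n$ of density one. We know of no earlier unconditional result that covers a density one set of indices for all Lucas sequences.
\end{remark}

The problem has an elliptic analogue. Let $E/\Q$ be an elliptic curve with an integral Weierstrass equation, let $P\in E(\Q)$ have infinite order, and write $x(nP)=A_n/B_n^2$ in lowest terms with $B_n>0$. Silverman~\cite{Sil88} proved that, for large $n$, the term $B_n$ has a primitive divisor, that is, a prime factor dividing no earlier term. Primitive divisors of odd multiplicity in such sequences were studied by Cornelissen and Zahidi~\cite{CZ07} in their work on undecidability over $\Q$. For large prime indices they exist, since only finitely many $B_n$ are squares~\cite{ERS07}.

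We show here that the conclusion of Conjecture~\ref{conj:G} fails for only
\begin{equation}\label{eq:bound}
O\big(N\exp(-\eta(\log N)^{1/3})\big)
\end{equation}
indices $n\le N$, with no restriction on $b$, $c$ or the sign of $\Delta$ (Theorem~\ref{thm:lucas}). In particular, the reciprocals of the exceptional indices have a finite sum. We prove the same bound for $(B_n)$ when $P$ lies on the identity component of $E(\R)$ (Theorem~\ref{thm:eds}). We do not prove that the exceptional set is finite, so these results fall short of the full conjecture. Section~\ref{sec:main} begins with a general criterion (Lemma~\ref{lem:criterion}). We then verify it for Lucas sequences by Weil's bound, and for elliptic sequences by quadratic reciprocity. Section~\ref{sec:further} gives an application to multiquadratic fields and describes what is left open.

\section{Main results}\label{sec:main}

Fix an integer $r\ge2$ and a finite set $S$ of primes. Let $(W_n)_{n\ge1}$ be a sequence of nonzero rational numbers. We assume that for each prime $p\notin S$ there is an integer $\rho(p)\ge2$ with $v_p(W_{\rho(p)})\ge1$ and
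\begin{equation}\label{eq:val}
v_p(W_n)=
\begin{cases}
v_p(W_{\rho(p)})+v_p(n/\rho(p)), & \rho(p)\mid n,\\
0, & \rho(p)\nmid n,
\end{cases}
\end{equation}
and that $\rho(p)=n$ holds for only $O(n^2)$ primes $p$. Call $n$ \emph{exceptional} if $r\mid v_p(W_n)$ for every $p\notin S$ with $\rho(p)=n$. Implied constants may depend on the sequence and on $r$.

Fix also an integer $M\ge2$, put $h=M+1$, and define
\[
H_{m,0}(u)=\prod_{d\mid m}W_{du}^{\mu(m/d)},\qquad
H_{m,j+1}(u)=\frac{H_{m,j}(hu)}{H_{m,j}(u)},\qquad
C_m=H_{m,0}(1).
\]
For a prime $p\nmid m$ we have
\begin{equation}\label{eq:peel}
H_{mp,j}(u)=\frac{H_{m,j}(pu)}{H_{m,j}(u)}.
\end{equation}
Thus each prime factor of the index acts as a multiplicative difference operator. The plan is to replace the differences at large primes, one after another, by differences at the fixed number $h$.

Let $t>1$ be coprime to $Mh$. A \emph{test of level $t$} is a Dirichlet character $\chi$ of order dividing $r$ such that:
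\begin{itemize}
\item[(i)] each prime $p$ dividing the modulus of $\chi$ lies outside $S$ and satisfies $v_p(W_u)=0$ whenever $(u,t)=1$;
\item[(ii)] for $(u,t)=1$, the value $\chi(W_u)$ depends only on $u\bmod Mt$.
\end{itemize}
Suppose that a test $\chi_t$ is given for each $t$ in a finite set $\cT$. For $(m,t)=1$ and $(a,M)=1$, define a function on $(\Z/t\Z)^\times$ by
\[
g_{t,m,j,a}(u)=\chi_t\big(H_{m,j}(u)\big),
\]
where the representative $u>0$ is chosen with $u\equiv a\pmod M$. Write $\|g\|^2$ for the mean of $|g|^2$ on $(\Z/t\Z)^\times$, and set
\[
\cE_a(m,j)=\sum_{t\in\cT,\ (t,m)=1}\|g_{t,m,j,a}-1\|^2 .
\]

\begin{lemma}\label{lem:criterion}
Let $0<\kappa\le1$. Suppose that for every sufficiently large $Q$ there is a set $\cT$ of pairwise coprime integers $t\le Q$, each with a test of level $t$, such that
\begin{equation}\label{eq:hyp}
\cE_a(m,j)\ge Q^\kappa\qquad\text{whenever } j\ge1,\ mh^j\le Q^\kappa,\ (a,M)=1 .
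\end{equation}
Then the number of exceptional $n\le N$ is bounded by~\eqref{eq:bound} for some $\eta>0$.
\end{lemma}

\begin{proof}
Let $N$ be large. Put $\theta=\kappa/10$, $K=2\kappa^{-1}\log\max(h,20)$, and
\[
L=(\log N)^{1/3},\qquad y=e^L,\qquad Q=e^{KL^2},\qquad Z=y^\theta .
\]
Let $\Sigma$ be a finite set of representatives for the $S$-units of $\Q$ modulo $r$-th powers. Call the pair $(m,0)$ \emph{flat} if $C_m\in s\,\Q^{\times r}$ for some $s\in\Sigma$. For $j\ge1$, call $(m,j)$ \emph{flat} if $\cE_a(m,j)\le20^jQ^{3\theta}$ for some $a$. The main step is the following assertion.

\smallskip
\noindent\textbf{Claim.} \emph{Let $m\ge1$, $j\ge0$ and $Y\ge y$, and assume $Y\ge Q^2$ if $j=0$. If $(mp,j)$ is flat for at least $Y/Z$ primes $p\in(Y,2Y]$ with $p\nmid m$, then $(m,j+1)$ is flat.}
\smallskip

Put $Z_1=\varphi(M)^2|\Sigma|Z$. Among the primes in the Claim, choose a set $\cP$ with $|\cP|\ge Y/Z_1$ whose members lie in one class $a'\bmod M$ and share the same $s$ (if $j=0$) or the same $a$ (if $j\ge1$). For a character $\psi$, let $\cP(\psi)$ be the mean of $\psi$ on $\cP$. We use the large sieve inequality~\cite[Theorem 7.13]{IK04}
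\begin{equation}\label{eq:LS}
\sum_\psi\Big|\sum_{n\le X}a_n\psi(n)\Big|^2\le(X+Q^2)\sum_{n\le X}|a_n|^2,
\end{equation}
where $\psi$ runs over the primitive characters of conductor at most $Q$. As the elements of $\cT$ are pairwise coprime, the nonprincipal characters to these moduli are induced by distinct primitive characters.

Expand a function on $(\Z/t\Z)^\times$ as $g=\sum_\psi\hat g(\psi)\psi$, and put
\[
\Var(g)=\sum_{\psi\ne1}|\hat g(\psi)|^2=\min_{\omega\in\mathbb C}\|g-\omega\|^2 .
\]
We have $\|g(h\,\cdot)-g\|^2\le4\Var(g)$. Since $h\equiv1\pmod M$ and our functions have absolute value $1$, it follows that
\begin{equation}\label{eq:var}
\cE_a(m,j+1)\le4\sum_{t\in\cT,\ (t,m)=1}\Var(g_{t,m,j,a}).
\end{equation}

Suppose first that $j=0$. Let $(t,m)=1$ and $g=g_{t,m,0,a'}$. Every $p\in\cP$ exceeds $t$, and $H_{m,0}(p)=C_mC_{mp}$ by~\eqref{eq:peel}. Hence $g$ takes the single value $\omega=\chi_t(sC_m)$ on $\cP$. The function $f=|g-\omega|^2$ vanishes on $\cP$, so $\sum_\psi\hat f(\psi)\cP(\psi)=0$. As $0\le f\le4$, the Cauchy--Schwarz inequality gives
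\[
\hat f(1)^2\le\|f\|^2\sum_{\psi\ne1}|\cP(\psi)|^2\le4\hat f(1)\sum_{\psi\ne1}|\cP(\psi)|^2 .
\]
Therefore $\Var(g)\le\hat f(1)\le4\sum_{\psi\ne1}|\cP(\psi)|^2$. By~\eqref{eq:var} and~\eqref{eq:LS},
\[
\cE_{a'}(m,1)\le\frac{16(2Y+Q^2)}{|\cP|}\le48Z_1\le20Q^{3\theta},
\]
so $(m,1)$ is flat.

Now let $j\ge1$. Call $t\in\cT$ \emph{bad} if $|\cP(\psi)|>1/4$ for some primitive $\psi\ne1$ whose conductor divides $t$. Let $\ell$ be the least integer with $Y^\ell\ge Q^2$, so that $\ell\le2KL+1$. We apply~\eqref{eq:LS} to $\big(\sum_{p\in\cP}\psi(p)\big)^\ell$. The squares of its coefficients have sum at most $\ell!\,|\cP|^\ell$. So the number of bad $t$ is at most
\[
16^\ell\big((2Y)^\ell+Q^2\big)\frac{\ell!}{|\cP|^\ell}\le2(32\ell Z_1)^\ell\le Q^{2\theta+o(1)}\le Q^{3\theta}.
\]
Suppose that $t$ is not bad and $(t,m)=1$, and let $\cP_t=\{p\in\cP:p\nmid t\}$. We have removed only $O(\log Q)=o(|\cP|)$ primes. Hence $|\cP_t|\ge|\cP|/2$, and $|\cP_t(\psi)|\le1/2$ for every nonprincipal $\psi\bmod t$. Put $g=g_{t,m,j,a}$ and $g'=g_{t,m,j,aa'}$. For $p\in\cP_t$, equation~\eqref{eq:peel} gives $g_{t,mp,j,a}(u)=g'(pu)/g(u)$. By Parseval's identity,
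\[
\begin{split}
\frac1{|\cP_t|}\sum_{p\in\cP_t}\|g_{t,mp,j,a}-1\|^2
&=\sum_\psi\frac1{|\cP_t|}\sum_{p\in\cP_t}\big|\widehat{g'}(\psi)\psi(p)-\hat g(\psi)\big|^2\\
&\ge\sum_{\psi\ne1}\Big(|\widehat{g'}(\psi)|^2+|\hat g(\psi)|^2-|\widehat{g'}(\psi)\hat g(\psi)|\Big)\ge\frac12\Var(g).
\end{split}
\]
For bad $t$ we use $\Var(g)\le1$. Then~\eqref{eq:var} yields
\[
\cE_a(m,j+1)\le\frac{16}{|\cP|}\sum_{p\in\cP}\cE_a(mp,j)+4Q^{3\theta}\le20^{j+1}Q^{3\theta},
\]
and the Claim is proved.

We now count the exceptional $n\le N$. Let $p\notin S$. By~\eqref{eq:val} and M\"obius inversion, $v_p(C_n)$ equals $v_p(W_n)$ if $n=\rho(p)$, equals $1$ if $n=p^e\rho(p)$ with $e\ge1$, and vanishes otherwise. If $p^e\rho(p)\le N$ with $e\ge1$, then $\rho(p)\le N^{1/4}$ or $p\le N^{3/4}$. This leaves $O(N^{3/4})$ choices of $p$, and $O(N^{3/4}\log N)$ integers $p^e\rho(p)$. We discard them. For every other exceptional $n$, the pair $(n,0)$ is flat.

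Let $n_0$ be the largest divisor of $n$ composed of primes $p\le y$. We discard three more sets of integers $n\le N$.
\begin{itemize}
\item Those with no prime factor above $Q^2$. There are $O(Ne^{-L/(4K)})$ of them by~\cite[Theorem III.5.1]{Ten15}.
\item Those divisible by $p^2$ for some $p>y$. There are $O(N/y)$ of them.
\item Those with $n_0>Q^{\kappa/2}$. By Rankin's method, their number is at most
\[
NQ^{-\kappa/(2L)}\prod_{p\le y}\big(1-p^{-1+1/L}\big)^{-1}\ll NL^3e^{-\kappa KL/2}.
\]
\end{itemize}
Each remaining exceptional $n$ has the form $n_0p_1\cdots p_k$, with primes $y<p_1<\dots<p_k$, where $p_k>Q^2$ and $1\le k\le L^2$. By the choice of $K$, both $h^k$ and $20^k$ are at most $Q^{\kappa/2}$. Hence $n_0h^k\le Q^\kappa$ and $20^kQ^{3\theta}<Q^\kappa$, and~\eqref{eq:hyp} shows that $(n_0,k)$ is not flat.

Since $(n,0)$ is flat, there is a $j$ with $0\le j<k$ such that, for $m=n_0p_1\cdots p_{k-j-1}$ and $p=p_{k-j}$, the pair $(mp,j)$ is flat and $(m,j+1)$ is not. Fix $m$ and $j$, and apply the Claim on dyadic intervals, starting from $Q^2$ if $j=0$ and from $y$ otherwise. It shows that the sum of $1/p$ over the primes $p\le N$ arising in this way is $O((\log N)/Z)$. As $mp\mid n$, the number of remaining $n$ is
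\[
\ll\sum_{0\le j<L^2}\ \sum_{m\le N}\frac Nm\cdot\frac{\log N}Z\ll NL^8e^{-\theta L}.
\]
All these bounds are of the form~\eqref{eq:bound}.
\end{proof}

Our result on Conjecture~\ref{conj:G} is the case $r=2$ of the next theorem.

\begin{theorem}\label{thm:lucas}
Let $(U_n)$ be a nondegenerate Lucas sequence and let $r\ge2$. There is an $\eta>0$ such that, for all $n\le N$ with $O\big(N\exp(-\eta(\log N)^{1/3})\big)$ exceptions, $U_n$ has a primitive divisor $p$ with $r\nmid v_p(U_n)$.
\end{theorem}

\begin{proof}
Take $W_n=U_n$, let $S$ be the set of primes dividing $2c\Delta$, and put $M=4r|\Delta|$. Then~\eqref{eq:val} is the classical law of repetition (see~\cite[Proposition 1]{Gra12}), and $U_n$ has $O(n)$ prime factors. It remains to construct tests satisfying~\eqref{eq:hyp}.

We first choose the levels. Call an integer \emph{rough} if it has no prime factor $p\le Q^{1/5}$. By the Bombieri--Vinogradov theorem, the set of $t\le Q$ for which $q=Mt+1$ is prime has level of distribution $Q^{9/20}$. Since $9/20>2\cdot\frac15$, the lower bound of the linear sieve~\cite[Chapter 8]{HR74} shows that $\gg Q/(\log Q)^2$ of these $t$ are rough.

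Let $0<\delta\le1/10$, and let $t_1\in[Q^{1/2-\delta},Q^{1/2+\delta}]$ be rough. By the upper bound sieve~\cite[Theorem 2.2]{HR74}, there are $O\big(Q/(t_1(\log Q)^2)\big)$ integers $t_2\le Q/t_1$ for which both $t_2$ and $Mt_1t_2+1$ are rough. The sum of $1/t_1$ over all such $t_1$ is $O(\delta+1/\log Q)$. Neither implied constant depends on $\delta$. So we can fix $\delta$ so small that $\gg Q/(\log Q)^2$ of our rough $t$ have no divisor in $[Q^{1/2-\delta},Q^{1/2+\delta}]$.

Discard the finitely many $t$ with $q\in S$. Since $q\equiv1\pmod{4|\Delta|}$, we may regard $\alpha,\beta$ as distinct elements of $\F_q^\times$. Put $\gamma=\alpha/\beta$, and let $t_0$ be the order of $\gamma^M$. Then $t_0\mid t$ and $q\mid U_{Mt_0}$. The second relation shows that $t_0<Q^{1/2-\delta}$ for only $O(Q^{1-2\delta})$ primes $q$. After discarding these, we have $t_0>Q^{1/2+\delta}$. A rough $t\le Q$ has a common factor with at most $4Q^{4/5}$ integers up to $Q$. Hence a greedy choice gives a set $\cT$ of pairwise coprime $t$ with all the above properties and
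\[
|\cT|\gg Q^{1/5}/(\log Q)^2 .
\]
For $t\in\cT$, let $\chi_t$ be a character of order $r$ modulo $q=Mt+1$. If $(u,t)=1$, then $\gamma^u\ne1$, so $q\nmid U_u$. Moreover, $U_u\bmod q$ has period $q-1=Mt$. Thus $\chi_t$ is a test of level $t$.

Put $\kappa=\delta/2$, and suppose that $D=mh^j\le Q^\kappa$. Then $m$ is coprime to every $t\in\cT$. Up to a factor independent of $u$, the image of $H_{m,0}(u)$ in $\F_q$ is $\beta^{\varphi(m)u}\Phi_m(\gamma^u)$, where $\Phi_m$ is the cyclotomic polynomial. Since $r\mid M$, the value $\chi_t(\beta^u)$ is constant for $u\equiv a\pmod M$. Consequently
\[
g_{t,m,j,a}(u)=\omega\,\chi_t\big(R(\gamma^u)\big),\qquad
R(X)=\prod_{i=0}^j\Phi_m\big(X^{h^i}\big)^{e_i},
\]
where $|\omega|=1$ and $e_i\in\{1,\dots,r\}$ is congruent to $(-1)^{j-i}\binom ji$ modulo $r$. All roots of $R$ are $D$-th roots of unity. As $q>D$ and $e_j=1$, a primitive $D$-th root of unity is a simple root. Weil's bound~\cite[Theorem 11.23]{IK04} therefore gives
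\[
\Big|\sum_{X\in\F_q^\times}\psi(X)\chi_t(R(X))\Big|\le D\sqrt q
\]
for every character $\psi$ of $\F_q^\times$. By orthogonality, the same bound holds for the sum of $\chi_t(R(X))$ over any coset of a subgroup of $\F_q^\times$.

As $u$ runs over the classes modulo $Mt$ with $u\equiv a\pmod M$, the element $\gamma^u$ runs uniformly over a coset with $t_0$ elements. The classes with $(u,t)>1$ form a proportion $O(Q^{-1/5})$. So the mean of $g_{t,m,j,a}$ is $O(DQ^{-\delta}+Q^{-1/5})=o(1)$, and $\|g_{t,m,j,a}-1\|^2\ge1$ for large $Q$. Hence $\cE_a(m,j)\ge|\cT|\ge Q^\kappa$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{remark}
Detecting squares by many quadratic characters is the idea of Heath-Brown's square sieve~\cite{Hea84}. Luca and Shparlinski~\cite{LS09} combined it with Weil's bound and primes of large multiplicative order to study the values of a fixed polynomial at the powers of an integer. In our problem the polynomial $\Phi_n$ varies with $n$, and its degree is far too large for Weil's bound. Lemma~\ref{lem:criterion} serves to lower the degree. The choice of the primes $q$ follows Gupta and Murty~\cite{GM84} and Heath-Brown~\cite{Hea86}.
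\end{remark}

For a general elliptic curve, we do not know how to find enough primes $q$ modulo which $P$ has order larger than $q^{1/2+\delta}$. We use Jacobi symbols between terms of the sequence instead, as Granville does for Lucas sequences. They turn out to be nontrivial because of the irregular signs found by Silverman and Stephens~\cite{SS06}.

\begin{theorem}\label{thm:eds}
Let $P\in E(\Q)$ be a point of infinite order on the identity component of $E(\R)$. There is an $\eta>0$ such that, for all $n\le N$ with $O\big(N\exp(-\eta(\log N)^{1/3})\big)$ exceptions, $B_n$ has a primitive divisor of odd multiplicity.
\end{theorem}

\begin{proof}
A change of Weierstrass equation affects the $B_n$ only at finitely many primes. We put these primes in $S$ and assume that $E$ is given by $y^2=x^3+a_4x+a_6$. We also put in $S$ the primes dividing $6B_1$ or the discriminant. Let $W_n$ be the value at $P$ of the $n$-th division polynomial. For $p\notin S$ we have $v_p(W_n)=v_p(B_n)$ (see~\cite{Aya92}). So~\eqref{eq:val} follows from the structure of the formal group of $E$, and the bound $\log B_n\ll n^2$ gives the remaining assumption on $(W_n)$. We take $r=2$, $M=4$ and $h=5$.

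We start from the identities for division polynomials (see~\cite{War48})
\begin{equation}\label{eq:ward}
\begin{split}
W_{u+v}W_{u-v}&=W_u^2W_v^2\big(x(vP)-x(uP)\big)\\
&=W_{u+1}W_{u-1}W_v^2-W_{v+1}W_{v-1}W_u^2 .
\end{split}
\end{equation}
Let $B_v'$ be the part of $B_v$ prime to $S$. For coprime $u,v\ge1$, the Jacobi symbol $J(u,v)=(W_u/B'_v)$ equals $\pm1$ by~\eqref{eq:val}. By~\eqref{eq:ward},
\[
W_{u+2v}W_u\equiv-W_{v+1}W_{v-1}W_{u+v}^2\pmod{B_v'}.
\]
Hence $J(u+2v,v)J(u,v)$ is independent of $u$, and
\begin{equation}\label{eq:period}
J(u+4v,v)=J(u,v).
\end{equation}

Let $p\in S$. Near the origin $O$ of $E(\Q_p)$ we have $x=w^{-2}(1+O(w))$ with $w=-x/y$, while $x$ is bounded near $P$. So there is an open subgroup $V_p$ of $E(\Q_p)$ such that $x(P')-x(P'')$ is a nonzero square in $\Q_p$ for all $P'\in V_p\setminus\{O\}$ and $P''\in P+V_p$. Choose $M_0\ge1$ with $M_0P\in V_p$ for all $p\in S$. Apply~\eqref{eq:ward} with $v=M_0$ and $u\equiv1\pmod{M_0}$. Starting from $W_1=1$, we find that $W_t$ is a square in $\Q_p$ for all $p\in S$ and all positive $t\equiv1\pmod{2M_0}$. For such $t$ and $(v,t)=1$, the product formula for Hilbert symbols becomes
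\begin{equation}\label{eq:recip}
J(v,t)=J(t,v)\,(W_v,W_t)_\infty .
\end{equation}
The last symbol is $-1$ exactly when $W_v$ and $W_t$ are both negative.

Let $\cT$ be the set of primes $t\in(Q/2,Q]$ with $t\equiv1\pmod{2M_0}$, and let $\chi_t=(\,\cdot\,/B_t')$. By~\eqref{eq:period}, this is a test of level $t$. We have $|\cT|\gg Q/\log Q$.

Next we determine the signs, following~\cite{SS06}. Uniformize $E$ by $(\wp,\wp'/2)$, and let $\Omega$ be the least positive real period. By hypothesis, $-P$ has an elliptic logarithm $\xi\Omega$ with $0<\xi<1$, and $\xi$ is irrational. In terms of the Weierstrass $\sigma$-function, $W_n=\sigma(n\xi\Omega)/\sigma(\xi\Omega)^{n^2}$. On the real line, $\sigma$ is real, its zeros are simple and form the set $\Omega\Z$, and it is positive on $(0,\Omega)$. Therefore
\begin{equation}\label{eq:sign}
\sgn W_n=(-1)^{\lfloor n\xi\rfloor}.
\end{equation}
The lower bound of David and Hirata-Kohno~\cite{DH09} for linear forms in elliptic logarithms, applied to $\xi\Omega$ and $\Omega$, gives a constant $C\ge1$ such that
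\begin{equation}\label{eq:dioph}
\dist(k\xi,\Z)\ge(2k)^{-C}\qquad(k\ge1).
\end{equation}

Put $\nu=1/(16C)$. We claim that, for every modulus $\Lambda\le Q^\nu$ and every class $\lambda\bmod\Lambda$,
\begin{equation}\label{eq:primes}
\sum_{\substack{Q/2<t\le Q,\ t\text{ prime}\\ t\equiv\lambda\ (\mathrm{mod}\ \Lambda)}}\sgn W_t\ll Q^{1-\nu}.
\end{equation}
Let $\vartheta=k\xi/2+l/\Lambda$ with $1\le k\le Q^\nu$ and $l\in\Z$. By Dirichlet's theorem, $\vartheta$ lies within $1/(fQ^{1/2})$ of a reduced fraction with denominator $f\le Q^{1/2}$. Then $\dist(fk\Lambda\xi,\Z)\le2\Lambda Q^{-1/2}$, so~\eqref{eq:dioph} forces $f\gg Q^{5\nu}$. Vinogradov's estimate~\cite[Theorem 13.6]{IK04} gives
\[
\sum_{Q/2<t\le Q,\ t\text{ prime}}e^{2\pi it\vartheta}\ll\big(Qf^{-1/2}+Q^{4/5}+(Qf)^{1/2}\big)(\log Q)^4\ll Q^{1-2\nu}.
\]
By orthogonality in $l$, the same bound holds for the sum of $e^{\pi ikt\xi}$ over the primes in~\eqref{eq:primes}. By~\eqref{eq:sign}, $W_t>0$ exactly when the fractional part of $t\xi/2$ is less than $1/2$. So~\eqref{eq:primes} follows from the Erd\H{o}s--Tur\'an inequality.

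Finally, we verify~\eqref{eq:hyp} with $\kappa=\nu/(8C+8)$. Let $j\ge1$ and $D=5^jm\le Q^\kappa$, and put $X=Q^{\nu/4}$. We can write $H_{m,j}(u)=\prod_{d\mid D}W_{du}^{e_d}$ with integers $e_d$ independent of $u$ and $e_D=1$. Let $\mathcal U$ be the set of positive $u\le X$ with $u\equiv a\pmod4$ for which $u\xi$ lies in $(1/D,2/D)$ modulo $2$. By~\eqref{eq:dioph} and the Erd\H{o}s--Tur\'an inequality,
\[
|\mathcal U|=\frac X{8D}+O\big(X^{1-1/(C+1)}\big)\gg\frac XD .
\]
Let $u\in\mathcal U$. By~\eqref{eq:sign}, we have $W_{Du}<0$, while $W_{du}>0$ for every proper divisor $d$ of $D$. Each $t\in\cT$ exceeds $Du$, so~\eqref{eq:recip} gives
\[
\chi_t\big(H_{m,j}(u)\big)=\sgn(W_t)\prod_{d\mid D}J(t,du)^{e_d}.
\]
By~\eqref{eq:period}, the product depends only on $t\bmod4Du$. Split $\cT$ into classes modulo $\Lambda=4M_0Du\le Q^{\nu/2}$ and apply~\eqref{eq:primes}. This gives
\[
\sum_{t\in\cT}\chi_t\big(H_{m,j}(u)\big)\ll Q^{1-\nu/2}=o(|\cT|).
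\]
The elements of $\mathcal U$ are distinct units modulo each $t\in\cT$. Hence
\[
\cE_a(m,j)\ge\frac1Q\sum_{u\in\mathcal U}\sum_{t\in\cT}\Big(2-2\chi_t\big(H_{m,j}(u)\big)\Big)\gg\frac X{D\log Q}.
\]
Since $\kappa\le\nu/16$, this exceeds $Q^\kappa$ for large $Q$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{remark}
The hypothesis on $P$ in Theorem~\ref{thm:eds} holds for every non-torsion point if $E$ has negative discriminant. On an arbitrary curve, it holds for the non-torsion points of a subgroup of $E(\Q)$ of index at most $2$.
\end{remark}

\section{Further discussions}\label{sec:further}

One of Granville's motivations was to decide when a product of distinct terms is a square. If $U_{n_1}\cdots U_{n_k}$ is a square and $n_1<\dots<n_k$, then every primitive divisor of $U_{n_k}$ has even multiplicity. So the largest index belongs to the exceptional set of Theorem~\ref{thm:lucas}, however many factors there are. In particular, the terms with non-exceptional indices are independent in $\Q^\times/\Q^{\times2}$, and Kummer theory gives:

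\begin{corollary}
For every nondegenerate Lucas sequence there is an $\eta>0$ such that
\[
\log_2\big[\Q\big(\sqrt{U_1},\dots,\sqrt{U_N}\big):\Q\big]=N+O\big(N\exp(-\eta(\log N)^{1/3})\big).
\]
The same holds for the sequences $(B_n)$ of Theorem~\ref{thm:eds}.
\end{corollary}

Lemma~\ref{lem:criterion} cannot rule out any individual index, because its proof compares many indices $mp$ with a common factor $m$. A proof of Conjecture~\ref{conj:G} in full would need a further idea.

There is also a gap in the elliptic case. If $P$ lies outside the identity component of $E(\R)$, then $\sgn W_n=(-1)^{(n-1)/2}$ for odd $n$; see~\cite{SS06}. These signs are periodic, so~\eqref{eq:primes} fails. This leads to the following question:

\begin{question}
Does Theorem~\ref{thm:eds} hold for every point of infinite order in $E(\Q)$? Does it hold with ``odd'' replaced by ``not divisible by $r$'', for each $r\ge2$?
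\end{question}

By Lemma~\ref{lem:criterion}, it would be enough to construct tests satisfying~\eqref{eq:hyp} in these cases.

\begin{thebibliography}{BHV01}

\bibitem[Aya92]{Aya92} M. Ayad, \emph{Points $S$-entiers des courbes elliptiques}, Manuscripta Math. \textbf{76} (1992), 305--324.

\bibitem[BHV01]{BHV01} Yu. Bilu, G. Hanrot, and P. M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. \textbf{539} (2001), 75--122.

\bibitem[CZ07]{CZ07} G. Cornelissen and K. Zahidi, \emph{Elliptic divisibility sequences and undecidable problems about rational points}, J. Reine Angew. Math. \textbf{613} (2007), 1--33.

\bibitem[DH09]{DH09} S. David and N. Hirata-Kohno, \emph{Linear forms in elliptic logarithms}, J. Reine Angew. Math. \textbf{628} (2009), 37--89.

\bibitem[ERS07]{ERS07} G. Everest, J. Reynolds, and S. Stevens, \emph{On the denominators of rational points on elliptic curves}, Bull. Lond. Math. Soc. \textbf{39} (2007), 762--770.

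\bibitem[Gra12]{Gra12} A. Granville, \emph{Primitive prime factors in second-order linear recurrence sequences}, Acta Arith. \textbf{155} (2012), 431--452.

\bibitem[GM84]{GM84} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

\bibitem[HR74]{HR74} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

\bibitem[Hea84]{Hea84} D. R. Heath-Brown, \emph{The square sieve and consecutive square-free numbers}, Math. Ann. \textbf{266} (1984), 251--259.

\bibitem[Hea86]{Hea86} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford (2) \textbf{37} (1986), 27--38.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem[LS09]{LS09} F. Luca and I. E. Shparlinski, \emph{Quadratic fields generated by the Shanks sequence}, Proc. Edinb. Math. Soc. \textbf{52} (2009), 719--729.

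\bibitem[Pet82]{Pet82} A. Peth\H{o}, \emph{Perfect powers in second order linear recurrences}, J. Number Theory \textbf{15} (1982), 5--13.

\bibitem[Ria26]{Ria26} S. Riasat, \emph{On primitive divisor multiplicities of Lucas sequences}, arXiv:2611.20650 (2026).

\bibitem[SS83]{SS83} T. N. Shorey and C. L. Stewart, \emph{On the Diophantine equation $ax^{2t}+bx^ty+cy^2=d$ and pure powers in recurrence sequences}, Math. Scand. \textbf{52} (1983), 24--36.

\bibitem[Sil88]{Sil88} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem[SS06]{SS06} J. H. Silverman and N. Stephens, \emph{The sign of an elliptic divisibility sequence}, J. Ramanujan Math. Soc. \textbf{21} (2006), 1--17.

\bibitem[Ten15]{Ten15} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., Providence, RI, 2015.

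\bibitem[War48]{War48} M. Ward, \emph{Memoir on elliptic divisibility sequences}, Amer. J. Math. \textbf{70} (1948), 31--74.

\end{thebibliography}

\end{document}
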